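\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\met}{\langle\,,\,\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Necessity of the Khas'minski\u{\i} test]
{The necessity of the Khas'minski\u{\i} test for the Omori-Yau maximum principle and some applications}
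\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the classical Omori-Yau maximum principle holds for a linear semi-elliptic operator $L$ if and only if there is a smooth exhaustion function $\gamma$ with $|\nabla\gamma|\leq1$ and $L\gamma\leq1$. The operator may degenerate in any way, and may be replaced by a family of operators. For the Hessian we show that the weak principle, Omori's principle and martingale completeness are the same property. This answers three questions of Mari and Pessoa. We also determine what the Khas'minski\u{\i} test characterizes when no gradient bound is imposed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\met)$ be a connected Riemannian manifold of dimension $m\geq2$, not necessarily complete. Following the work of Omori \cite{Om}, Yau \cite{Ya} and Cheng and Yau \cite{CY}, one says that the \emph{Omori-Yau maximum principle} holds for an operator $L$ if each $u\in\C^2(M)$ with $u^*=\sup_Mu<+\infty$ admits points $x_k$, $k\in\mathbb N$, at which
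\begin{equation}\label{OY}
\text{a) } u(x_k)>u^*-\frac1k,\qquad
\text{b) } q(x_k)Lu(x_k)<\frac1k,\qquad
\text{c) } |\nabla u(x_k)|<\frac1k .
\end{equation}
Here $q\geq0$ is a continuous weight, positive outside a compact set; when $q\not\equiv1$ we speak of the $q$-principle. Omitting c) gives the \emph{weak maximum principle} of Pigola, Rigoli and Setti \cite{PRS1}. The principles \emph{for the Hessian} are obtained by replacing b) with $\Hess u(x_k)<\frac1k\met$.

The standard way to establish these principles is a test in the style of Khas'minski\u{\i} \cite{Kh}: one exhibits a suitable \emph{exhaustion}, that is, a function $\gamma$ with $\gamma(x)\to+\infty$ as $x\to\infty$ (see \cite{PRS2,BP,AMR}). Albanese, Al\'{\i}as and Rigoli \cite{AAR} considered the operators
\begin{equation}\label{LTX}
Lu=L_{T,X}u=\dv\big(T(\nabla u,\cdot)^\sharp\big)-\g{X}{\nabla u},
\end{equation}
where $T$ is a symmetric, positive semi-definite tensor field and $X$ is a vector field. We take $T$ and $X$ smooth and call these operators \emph{semi-elliptic}; vector fields are included, as the case $T=0$. Theorem A of \cite{AAR} derives the $q$-weak principle from a $\C^2$ exhaustion with $qL\gamma$ bounded above. Theorem B of \cite{AAR} derives the $q$-Omori-Yau principle if, in addition, $|\nabla\gamma|$ is bounded. In this paper we decide whether these hypotheses are necessary.

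For the weak principle, necessity was proved by Mari and Valtorta \cite{MV} for a class of operators modelled on the $p$-Laplacian. The closest work to ours is that of Mari and Pessoa \cite{MP1,MP2}. They strengthened the Omori-Yau principle by requiring it for semicontinuous functions, in the viscosity sense. For many operators, including \eqref{LTX} with $T>0$, they proved that the strengthened principle is equivalent to the existence of Khas'minski\u{\i} potentials, also in the viscosity sense. For the Hessian they showed that the weak and strong viscosity principles coincide and imply martingale completeness. They left open whether the viscosity Hessian principle is equivalent to martingale completeness, and whether the viscosity principles for the Hessian and for the Laplacian are equivalent to the classical ones \cite[Questions 1.27--1.29]{MP1}. We answer all three questions in the affirmative.

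We say that a principle holds \emph{in the viscosity sense} if, for every upper semicontinuous $u:M\to[-\infty,+\infty)$ with $u^*$ finite, there are points $x_k$ satisfying a) and $\C^2$ functions $\psi_k$ such that $u-\psi_k$ has a local maximum at $x_k$ and the remaining inequalities hold with $\psi_k$ in place of $u$. This implies the classical principle. Our first result, the most elementary one, concerns the test with no gradient bound.

\begin{thmA}
For $L=L_{T,X}$ and $q$ as above, the following are equivalent:
\begin{itemize}
\item[i)] the $q$-weak maximum principle holds for $L$ in the viscosity sense;
\item[ii)] there is a smooth exhaustion $\gamma$ with $qL\gamma\leq1$ on $M$.
\end{itemize}
If $T>0$, they are also equivalent to the classical $q$-weak principle. For $T\geq0$ the classical weak principle does not imply {\rm ii)}, even if $M=\R^2$, $q\equiv1$ and $T$ vanishes nowhere.
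\end{thmA}

The case $T>0$ belongs to the circle of results in \cite{MV,MP1}. The last assertion says that the converse of \cite[Theorem A]{AAR} is false. By contrast, the converse of \cite[Theorem B]{AAR} is true with no further assumption, and this is our main result. Call a non-empty family $\LL$ of semi-elliptic operators \emph{regular} if, on each compact set, the coefficients of its members are uniformly bounded in $\C^2$. A single operator is a regular family. The principle for $\LL$ means that \eqref{OY} holds for all $L\in\LL$ along the same sequence.

\begin{thmB}
Let $\LL$ be a regular family, for instance $\LL=\{L_{T,X}\}$ with any $T\geq0$, and let $q$ be as above. The following are equivalent:
\begin{itemize}
\item[i)] the $q$-Omori-Yau principle for $\LL$ holds for $\C^\infty$ functions;
\item[ii)] it holds for $\C^2$ functions;
\item[iii)] it holds in the viscosity sense;
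\item[iv)] there is a smooth exhaustion $\gamma$ such that
\[
|\nabla\gamma|\leq1\quad\text{and}\quad qL\gamma\leq1\quad\text{on $M$, for every $L\in\LL$.}
\]
\end{itemize}
In particular, each of these properties forces $M$ to be complete.
\end{thmB}

For the Hessian, the gradient condition turns out to be redundant. Recall from \cite{Em} that $M$ is \emph{martingale complete} if every continuous $M$-valued martingale on $[0,+\infty)$ with almost surely finite total quadratic variation converges in $M$ almost surely.

\begin{thmC}
The following are equivalent:
\begin{itemize}
\item[i)] the weak principle for the Hessian holds for $\C^\infty$ functions;
\item[ii)] the Omori-Yau principle for the Hessian holds for $\C^2$ functions;
\item[iii)] the latter holds in the viscosity sense;
\item[iv)] $M$ is martingale complete;
\item[v)] there is a smooth exhaustion $\gamma$ with $|\nabla\gamma|\leq1$ and $\Hess\gamma\leq\met$.
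\end{itemize}
In particular, the classical weak principle for the Hessian forces $M$ to be complete.
\end{thmC}

\begin{rmk}
In \cite{MP1} the viscosity principles are phrased as maximum principles on open sets (the Ahlfors property). Our formulation implies that one, by extending a subsolution by $-\infty$, and that one implies the classical principle. So Theorems B and C hold with either formulation. We do not treat the quasilinear operators of \cite[Section 6]{AAR}.
\end{rmk}

The difficulty in Theorems B and C is that, when no exhaustion exists, we must violate the principle with a \emph{smooth} function. Perron's method only gives a viscosity subsolution, and the inequality $\max\{Lu,|\nabla u|\}\geq1$ is not preserved by averaging. We use instead the convexity of the conditions on $\gamma$. A separation argument produces a single linear operator with smooth coefficients which loses mass at infinity (Section \ref{sdual}). This is in the spirit of the duality between Bellman inequalities and occupation measures of Fleming and Vermes \cite{FV}. A generic change of the drift, which the gradient term can absorb, makes this operator hypoelliptic wherever its principal part is not zero. What happens on the remaining set is governed by an ordinary differential equation (Section \ref{sB}).

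\section{Some preliminary results}

We assume from now on that $M$ is non-compact, since otherwise all the properties in Theorems A, B and C hold. Integrals are taken with respect to the Riemannian volume, $P^*$ is the formal adjoint of $P$, and ``weakly'' means in the sense of distributions. We identify symmetric tensors with endomorphisms.

\subsection*{Sufficiency, and removal of the weight}
The implications from the existence of $\gamma$ to the viscosity principles follow from the usual argument, as in \cite{AAR}. For $\sigma>0$ the function $u-\sigma\gamma$ attains its maximum at some $x_\sigma$, and
\[
u(x_\sigma)\geq u(y)-\sigma\big(\gamma(y)-\min\gamma\big)\quad\text{for all }y\in M.
\]
Hence $u(x_\sigma)\to u^*$ as $\sigma\to0$, and $\sigma\gamma$ is the required test function.

In the converse implications we may take $q\equiv1$. Indeed, choose a smooth $\tilde q>0$ with $\tilde q/2\leq q\leq2\tilde q$ outside a compact set $K$. The family $\tilde q\LL$ is regular, and a small multiple of an exhaustion that works for it works for $q$ and $\LL$. If there is none, we shall construct $u$ violating the relevant inequalities for $\tilde q\LL$, by a fixed amount, on a non-empty set $\{u>\tau\}$. Such a $u$ cannot attain its supremum. Thus $\{u>\tau\}$ misses $K$ for $\tau$ close to $u^*$, and $u$ also violates the $q$-principle for $\LL$.

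\subsection*{Two theorems on degenerate operators}
We use the following classical results.

\begin{thm}[Ole\u{\i}nik; see {\cite[Ch.~I, \S8]{OR}, \cite[\S3.2]{SV}}]\label{ole}
Let $E$ be semi-elliptic with compactly supported coefficients and let $c\in\C_c^\infty(M)$. There is $\lambda_0$ such that, for $\lambda\geq\lambda_0$ and $f\in\C_c^\infty(M)$, the equation $\lambda v-Ev-cv=f$ has a solution $v\in\C_c^2(M)$.
\end{thm}

The references deal with Euclidean space. The general case follows by embedding $M$ in some $\R^N$ and extending $E$ to an operator tangent to $M$.

\begin{thm}[Ole\u{\i}nik and Radkevi\v{c} {\cite[Ch.~II, \S6]{OR}}]\label{hypo}
Let $D=\dv(S\nabla\,\cdot)+Y$ be semi-elliptic. Suppose that the Lie algebra generated by $Y$ and the vector fields $S\nabla\phi$, $\phi\in\C^\infty(M)$, spans the tangent space at each point of an open set $O$. Then $D+c$ is hypoelliptic on $O$ for every smooth function $c$.
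\end{thm}

This is the extension of H\"ormander's theorem \cite{Ho} to operators which are not sums of squares. We record two consequences of Theorem \ref{ole}. Let $\C_0(M)$ be the space of continuous functions vanishing at infinity.

\begin{itemize}
\item[(R1)] By the maximum principle and the Hille-Yosida theorem, the closure $\overline E$ of $E|_{\C_c^\infty(M)}$ generates a positive contraction semigroup on $\C_0(M)$. Thus $R_\lambda=(\lambda-\overline E)^{-1}$ exists for all $\lambda>0$, and $\lambda R_\lambda f\to f$ uniformly as $\lambda\to+\infty$.
\item[(R2)] If $\lambda$ is large, $z\in L^\infty(M)$ and $(\lambda-E)z\leq0$ weakly, then $z\leq0$ a.e. Indeed, for $0\leq f\in\C_c^\infty(M)$ Theorem \ref{ole} gives $v\in\C^2_c(M)$ with $(\lambda-E^*)v=f$. By the maximum principle $v\geq0$, and testing with $v$ gives $\int zf\leq0$.
\end{itemize}

\subsection*{Approximation of supersolutions}
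The first lemma is Richberg's gluing \cite{Ri}, in the form given in \cite[Ch.~I, \S5]{De}.

\begin{lem}\label{glue}
Let $\F$ be a regular family, $\{U_i\}$ a locally finite cover of $M$ by relatively compact open sets, and $\ep>0$. There are $\delta_i>0$ with the following property. Let $h,f:M\to\R$ and $v_i\in\C^\infty(U_i)$ satisfy $|v_i-h|\leq\delta_i$ and $Pv_i\leq f$ on $U_i$, for all $i$ and all $P\in\F$. Then there is $v\in\C^\infty(M)$ with $|v-h|\leq\ep$ and $Pv\leq f+\ep$ for all $P\in\F$.
\end{lem}

\begin{proof}
Choose compact sets $C_i\subset C_i'\subset U_i$, with the $C_i$ covering $M$, and smooth $\chi_i:M\to[-1,1]$ equal to $-1$ on $C_i$ and to $1$ outside $C_i'$. Take $\delta_i<\ep/4$ with $2\delta_i|P\chi_i|\leq\ep$ for all $P\in\F$, and put $V_i=v_i+2\delta_i\chi_i$. Fix a smooth probability density $\theta$ supported in $[-1,1]$ and, for a finite set of indices $I$, let
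\[
\Phi_I(t)=\int_{\R^I}\min_{i\in I}(t_i+\delta_is_i)\prod_{i\in I}\theta(s_i)\,ds .
\]
This function is smooth, concave and non-decreasing in each variable, and $\sum_i\partial_i\Phi_I=1$. Define $v(x)=\Phi_{I(x)}((V_i(x))_{i\in I(x)})$, where $I(x)=\{i:x\in U_i\}$. Then $|v-h|\leq\ep$.

If $x\in U_i\setminus C_i'$ and $x\in C_j$, then $V_i(x)-\delta_i\geq h(x)\geq V_j(x)+\delta_j$, so the index $i$ can be omitted at $x$. Hence near a point $x_0$ we have $v=\Phi_I((V_i))$ with the fixed set $I=\{i:x_0\in C_i'\}$. It follows that $v$ is smooth and, by concavity, that $Pv\leq\sum_i\partial_i\Phi_I\,PV_i\leq f+\ep$.
\end{proof}

For a Lipschitz function, the commutator of a second order operator with a mollifier is bounded but need not be uniformly small. The next lemma shows that this does no harm to supersolutions.

\begin{lem}\label{smooth}
Let $\F$ be a regular family on an open set $W\subset\R^m$. Let $\gamma$ be Lipschitz on $W$ with $P\gamma\leq1$ weakly for all $P\in\F$. For each open $U\Subset W$ and $\delta>0$ there is $v\in\C^\infty(U)$ with $|v-\gamma|\leq\delta$ and $Pv\leq2$ on $U$ for all $P\in\F$.
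\end{lem}

\begin{proof}
Multiply the operators by a cut-off function with values in $[0,1]$ that equals $1$ near $\overline U$, and multiply $\gamma$ by a cut-off function that equals $1$ near the support of the first. We may then assume that $W=\R^m$ and that all coefficients are supported in a fixed compact set. Let $G$ be the standard Gaussian density and $\gamma_\ep(x)=\int\gamma(x+\ep z)G(z)\,dz$. Since $\gamma_\ep\to\gamma$ uniformly, it suffices to exclude that
\begin{equation}\label{bad}
P_n\gamma_{\ep_n}(x_n)>2
\end{equation}
for some $\ep_n\to0$, $x_n\in U$ and $P_n=a_n^{ij}\partial_{ij}+b_n^i\partial_i\in\F$.

Put $y=x_n+\ep_nz$ and $\gamma^n(z)=(\gamma(y)-\gamma(x_n))/\ep_n$. Along a subsequence, $x_n\to x_0$, $a_n\to a$ in $\C^1$, and $\gamma^n$ converges locally uniformly to a Lipschitz function $\gamma^\infty$, the gradients converging weakly$^*$ in $L^\infty$. Set $A=a(x_0)$ and $A_k=\partial_ka(x_0)$. By hypothesis
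\[
\mu_n=\ep_n-a_n^{ij}(y)\,\partial_{ij}\gamma^n-\ep_nb_n^i(y)\,\partial_i\gamma^n
\]
is a non-negative measure in the variable $z$. Pairing it with $G$ gives
\begin{equation}\label{ident}
P_n\gamma_{\ep_n}(x_n)=1-\ep_n^{-1}\int G\,d\mu_n-e_n,
\end{equation}
where
\[
e_n=-\int\partial_i\gamma^n\,\partial_j\Big(\frac{a_n^{ij}(y)-a_n^{ij}(x_n)}{\ep_n}\,G\Big)dz
+\int\big(b_n^i(y)-b_n^i(x_n)\big)\partial_i\gamma^n\,G\,dz .
\]
The second integral is $O(\ep_n)$. In the first, the factor multiplying $\partial_i\gamma^n$ converges in $L^1$ to $\partial_j(z^kA_k^{ij}G)$. Therefore $e_n$ converges to the value $e$ obtained by applying the tempered distributions $A_k^{ij}\partial_{ij}\gamma^\infty$ to $z^kG$ and summing over $k$.

By \eqref{bad} and \eqref{ident}, $\int G\,d\mu_n\to0$. Since $G>0$, we get $\mu_n\to0$ locally, that is, $A^{ij}\partial_{ij}\gamma^\infty=0$. The mollifications of $\partial_l\gamma^\infty$ are bounded solutions of the same equation. By Liouville's theorem they are constant on each translate of the range of $A$. Hence $\partial_\xi\partial_l\gamma^\infty=0$ for all $l$ and all $\xi$ in that range. On the other hand, for $\xi\in\ker A$ the function $a(\xi,\xi)\geq0$ vanishes at $x_0$, so $A_k(\xi,\xi)=0$. Thus $A_k$ vanishes on $\ker A\times\ker A$. These two facts give $A_k^{ij}\partial_{ij}\gamma^\infty=0$ for each $k$. So $e=0$, and \eqref{ident} contradicts \eqref{bad}.
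\end{proof}

\section{Proof of Theorem A and a counterexample}

\begin{proof}[Proof of Theorem A]
Let $q\equiv1$. We have to construct either $\gamma$ or a function violating the principle. Take $\chi_n\in\C_c^\infty(M)$ with $0\leq\chi_n\leq1$, equal to $1$ on any given compact set for $n$ large. By (R1) for $E=\chi_nL$, there is $z_n\in\C_c^\infty(M)$ with $|z_n-\chi_nLz_n-\chi_n|\leq1/n$. The maximum principle gives $-1/n\leq z_n\leq1+1/n$. So $v_n=1+1/n-z_n$ satisfies $0\leq v_n\leq3$, exceeds $1$ outside a compact set, and
\begin{equation}\label{vn}
0\leq v_n-\chi_nLv_n-(1-\chi_n)\leq 2/n .
\end{equation}
Let $w(x)=\limsup_{n\to\infty,\,y\to x}v_n(y)$. By \eqref{vn} and the stability of viscosity subsolutions \cite[\S6]{CIL}, $w$ is an upper semicontinuous viscosity solution of $Lw\geq w$. If $w\not\equiv0$, it violates the principle on $\{w>w^*/2\}$. If $T>0$, interior estimates allow us to pass first to a locally uniformly convergent subsequence of $\{v_n\}$. Then $w$ is smooth and violates the classical principle.

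Suppose now that $w\equiv0$, so that $v_n\to0$ locally uniformly. Where $v_n<1$, \eqref{vn} gives $\chi_n>0$ and $Lv_n\leq v_n$. Let $\theta$ be smooth, concave and non-decreasing on $[0,+\infty)$, with $\theta(0)=0$ and $\theta=1$ on $[1,+\infty)$. Then $f_n=\theta(v_n)$ satisfies $Lf_n\leq\theta'(v_n)v_n\leq f_n$ on $M$, and $f_n=1$ outside a compact set. For a suitable subsequence, $\Gamma=\sum_kf_{n_k}$ converges locally uniformly, and it is an exhaustion. Apply Lemma \ref{glue} with $h=f=\Gamma$ and $\ep=1$, taking partial sums as local approximations. We get a smooth $v$ with $|v-\Gamma|\leq1$ and $Lv\leq\Gamma+1\leq v+2$. Then $\gamma=\log(v+2)$ satisfies ii).

The last assertion of the theorem is proved by the following example.
\end{proof}

\begin{exa}
On $\R^2$ let
\[
Lu=u_{xx}+\frac{x^3}{1+x^2y^2}\,u_x .
\]
Let $u\in\C^2(\R^2)$ be bounded above and let $\eta>0$. By continuity there is $y_0\neq0$ with $\sup_xu(x,y_0)>u^*-\eta$. On the line $y=y_0$ the function $\gamma_0=\log(1+x^2)$ satisfies $L\gamma_0\leq2+2/y_0^2$. At a maximum point of $u(\cdot,y_0)-\sigma\gamma_0$, with $\sigma$ small, we have $u>u^*-\eta$ and $Lu<\eta$. So the classical weak principle holds.

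Suppose that $\gamma\in\C^2(\R^2)$ and $L\gamma$ is bounded above outside a compact set. Then $f=\gamma(\cdot,0)$ satisfies $(e^{x^4/4}f')'\leq Be^{x^4/4}$ for some $B>0$. This gives $f'(x)\leq Cx^{-3}$ for large $x$, so $\gamma$ is not an exhaustion.
\end{exa}

\section{A duality theorem}\label{sdual}

\begin{defi}
A semi-elliptic operator $D$ is \emph{leaking} if $g=D^*1$ satisfies
\[
\int_Mg_+<+\infty\quad\text{and}\quad-\infty\leq\int_Mg<0 .
\]
\end{defi}

If $D$ is leaking, so is $D+D'$ whenever $D'$ is semi-elliptic and $\int_M|(D')^*1|$ is small enough. We shall consider regular families $\F$ with the following property.
\begin{itemize}
\item[(L)] For all open sets $U\Subset W\Subset M$ and all $\lambda>0$ there is $\Lambda$ such that, if $\gamma:W\to[0,\lambda]$ is measurable and $P\gamma\leq1$ weakly for all $P\in\F$, then the distributional gradient of $\gamma$ is bounded by $\Lambda$ on $U$.
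\end{itemize}

\begin{thm}\label{dual}
Let $\F$ be a regular family satisfying {\rm(L)}. Suppose that no smooth exhaustion satisfies $P\gamma\leq1$ for all $P\in\F$. Then there are $P_j\in\F$ and $0\leq\rho_j\in\C^\infty_c(M)$, with locally finite supports and $\sum_j\int\rho_j\leq1$, such that $D=\sum_j\rho_jP_j$ is leaking.
\end{thm}

\begin{proof}
Fix a continuous exhaustion $h\geq0$. The set $\mathcal B$ of classes of measurable functions with $0\leq\gamma\leq h$ is convex. It is compact for the weak$^*$ topology given by pairing with compactly supported integrable functions.

\emph{Step 1: a locally finite set of test functions suffices.}
Choose coordinate balls $U_i\Subset U_i'\Subset W_i\Subset M$ such that the $U_i$ cover $M$ and $\{W_i\}$ is locally finite. Let $\delta_i$ be given by Lemma \ref{glue} for $\{U_i\}$ and $\ep=1$. Let $\Lambda_i$ be given by (L) for $U_i'\Subset W_i$ and $\lambda=1+\sup_{W_i}h$. For a locally finite partition of unity $\{\zeta_k\}$, with $0\not\equiv\zeta_k\in\C_c^\infty(M)$, set
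\[
\mathcal A\gamma=\sum_k\frac{\int\zeta_k\gamma}{\int\zeta_k}\,\zeta_k .
\]
We take the supports so small that, for every $i$, the bound $|\nabla\gamma|\leq\Lambda_i$ on $U_i'$ implies $|\mathcal A\gamma-\gamma|\leq\delta_i/4$ on $U_i$.

Let $\mathcal G_i$ be the set of $\gamma\in\mathcal B$ for which there is $v\in\C^\infty(U_i)$ with
\[
\sup_{U_i}|v-\mathcal A\gamma|<\delta_i\quad\text{and}\quad Pv\leq2\ \text{ for all }P\in\F .
\]
This set is open in $\mathcal B$, because $\mathcal A\gamma|_{U_i}$ depends on finitely many continuous functionals of $\gamma$. By (L) and Lemma \ref{smooth}, it contains each $\gamma\in\mathcal B$ that satisfies all the inequalities
\[
\int\gamma\,P^*\rho\leq1,\qquad P\in\F,\quad0\leq\rho\in\C_c^\infty(W_i),\quad\int\rho=1 .
\]
These are closed conditions and $\mathcal B\setminus\mathcal G_i$ is compact. Hence finitely many of them already imply $\gamma\in\mathcal G_i$. List the pairs $(P,\rho)$ so selected, for all $i$, as $(P_j,\rho_j)$. Their supports are locally finite. Put $g_j=P_j^*\rho_j$ and
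\[
\mathcal P=\Big\{\gamma\in\mathcal B:\ \int\gamma g_j\leq1\text{ for all }j\Big\}\subset\bigcap_i\mathcal G_i .
\]
Then $\mathcal P$ contains no exhaustion. For if $\gamma\in\mathcal P$ were one, so would be $\mathcal A\gamma$. Lemma \ref{glue} would give a smooth $v$ with $|v-\mathcal A\gamma|\leq1$ and $Pv\leq3$ for all $P\in\F$, and $v/3$ would contradict the hypothesis.

\emph{Step 2: separation.}
For $\lambda>0$ and a compact set $K\supset\{h\leq\lambda\}$, let
\[
\mathcal B_{\lambda,K}=\{\gamma\in\mathcal B:\ \gamma\leq\lambda\text{ on }M,\ \gamma=\lambda\text{ outside }K\}.
\]
There is $\lambda$ such that $\mathcal B_{\lambda,K}\cap\mathcal P=\emptyset$ for all $K$. Otherwise we could choose $\gamma_k\in\mathcal P$ equal to $4^k$ outside a compact set, and $\sum_{k\geq1}2^{-k}\gamma_k$ would be an exhaustion in $\mathcal P$.

Fix this $\lambda$ and a set $K$. By compactness there is a finite set $J$ such that the compact convex set $\{(\int\gamma g_j)_{j\in J}:\gamma\in\mathcal B_{\lambda,K}\}$ misses $(-\infty,1]^J$. Separating the two sets, we find $t_j\geq0$ with $\sum_jt_j=1$ and $t_j=0$ for $j\notin J$, such that $g_t=\sum_jt_jg_j$ satisfies $\int\gamma g_t>1$ on $\mathcal B_{\lambda,K}$. Since $\int g_j=\int\rho_jP_j1=0$, we also have $\int(\gamma-\lambda)g_t>1$. Take $\gamma=0$ on $K\cap\{g_t>0\}$ and $\gamma=\min\{h,\lambda\}$ elsewhere. This gives
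\begin{equation}\label{sep}
1+\lambda\int_K(g_t)_+<\int_M(\lambda-h)_+\,(g_t)_- .
\end{equation}

Now let $K$ run through an increasing sequence of compact sets whose interiors cover $M$. Along a subsequence each coefficient $t_j$ converges. We denote the limits again by $t_j$, so that $\sum_jt_j\leq1$. By local finiteness, the functions $g_t$ converge locally uniformly to $g=D^*1$, where $D=\sum_jt_j\rho_jP_j$. As $(\lambda-h)_+$ has compact support, \eqref{sep} yields
\[
1+\lambda\int_Mg_+\leq\int_M(\lambda-h)_+\,g_-<+\infty .
\]
The middle term is at most $\lambda\int_Mg_-$. Hence $D$ is leaking, and it remains to rename $t_j\rho_j$ as $\rho_j$.
\end{proof}

\begin{lem}\label{sol}
Let $D$ be leaking and let $\varrho>0$ be smooth and integrable. Then $Dw=\varrho w$ has a weak solution with $0\leq w\leq1$ which is not a.e.\ zero.
\end{lem}

\begin{proof}
Write $D=\dv(S\nabla\,\cdot)+Y$, so that $g=D^*1=-\dv Y$. Let $\Omega_n\Subset M$ be smooth domains increasing to $M$. Solve the elliptic problem
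\[
(D+\tfrac1n\Delta)w_n=\varrho w_n\ \text{ in }\Omega_n,\qquad w_n=1\ \text{ on }\partial\Omega_n,
\]
and extend $w_n$ by $1$. Then $0\leq w_n\leq1$, so the outward conormal derivative of $1-w_n$ is non-positive. The divergence theorem gives
\[
-\int_{\Omega_n}\varrho w_n=\int_{\Omega_n}(D+\tfrac1n\Delta)(1-w_n)\leq\int_{\Omega_n}(1-w_n)g .
\]
Consequently, for each compact set $K$,
\[
0\leq\int_M\varrho w_n+\int_Mg_+-\int_K(1-w_n)g_- .
\]
A weak$^*$ limit $w$ of a subsequence solves $Dw=\varrho w$. If $w=0$, the last inequality gives $\int_Kg_-\leq\int_Mg_+$ for all $K$, which is impossible.
\end{proof}

To apply Theorem \ref{dual} we fix a family $\V$ of vector fields. Take a locally finite cover of $M$ by relatively compact open sets carrying orthonormal frames $e^i_1,\dots,e^i_m$. Take cut-off functions $0\leq\chi_i\leq1$ supported in these sets, such that the interiors of the sets $\{\chi_i=1\}$ cover $M$. Let
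\[
\V=\Big\{\chi_i\sum_ka_ke^i_k:\ a\in\R^m,\ |a|=1,\ i\text{ arbitrary}\Big\}.
\]
This family is regular, its members have length at most $1$, and every unit vector is a value of one of them. Hence $\sup_{V\in\V}Vu=|\nabla u|$. Every family containing $\V$ satisfies (L), since the inequalities $\pm e^i_k\gamma\leq1$ bound the distributional gradient.

\section{Proof of Theorem B and some related results}\label{sB}

We need two more lemmas. The first says that a generic drift satisfies the bracket condition.

\begin{lem}\label{generic}
Let $D=\dv(S\nabla\,\cdot)+Y$ be semi-elliptic and let $O=\{x:S(x)\neq0\}$. There are smooth vector fields $Z$, with $\|Z\|=\int_M(|Z|+|\dv Z|)$ arbitrarily small, such that $D+Z$ satisfies the hypothesis of Theorem \ref{hypo} on $O$.
\end{lem}

\begin{proof}
The smooth fields with $\|Z\|<+\infty$ form a Fr\'echet space, for this norm together with the local $\C^k$ seminorms. Near each point of $O$ some field $S\nabla\phi$ does not vanish, so it equals $\partial_1$ in suitable coordinates. Cover $O$ by countably many compact sets $C$, each inside such a chart. The fields $\partial_1^k(Y+Z)$, $1\leq k\leq2m$, are iterated brackets of $S\nabla\phi$ with $Y+Z$. By Baire's theorem it suffices to show that the open set of those $Z$ for which they span at each point of $C$ is dense.

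Add to a given $Z$ the field $\chi\sum_{k=1}^{2m}x_1^kc_k$, where $c_k\in\R^m$ and $\chi$ is a cut-off function equal to $1$ near $C$. For $x$ near $C$, the map sending $c=(c_k)$ to the $m\times2m$ matrix of the above derivatives at $x$ is an affine isomorphism, because it is triangular. It depends smoothly on $x$. The matrices of rank less than $m$ form a finite union of submanifolds of codimension at least $m+1$. So the bad pairs $(x,c)$ lie in finitely many submanifolds of dimension at most $2m^2-1$. Their projection to the space $\R^{2m^2}$ of the $c$'s has measure zero, so there are arbitrarily small good values of $c$.
\end{proof}

The principal part of a semi-elliptic operator $Q$ is non-negative, so it vanishes to second order on its zero set $N$. On $N$, therefore, $Q$ acts as a vector field. The second lemma deals with trajectories of this field that escape in finite time.

\begin{lem}\label{ray}
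Let $c:[0,\ell)\to N$, $\ell<+\infty$, be a smooth, proper, injective immersion into $M$ such that $Qf(c(t))=(f\circ c)'(t)$ for all smooth $f$. Then there is $u\in\C^\infty(M)$ with $u^*=\ell$ and
\[
\max\{Qu,|\nabla u|\}\geq1/2\quad\text{on }\{u>\ell/2\}.
\]
\end{lem}

\begin{proof}
The normal exponential map gives coordinates $(t,y)$ on a tube $\{0<t<\ell,\ |y|<2r_0(t)\}$ around the curve, with $r_0>0$ continuous. For $|y|\leq r_0(t)$ we have
\[
Q=\partial_t+\beta^i\partial_i+a^{ij}\partial_{ij},\qquad|\beta|\leq C|y|,\quad|a|\leq C|y|^2,
\]
and $|\partial_yf|\leq C|\nabla f|$ for every $f$. Here $C=C(t)$ is continuous and the indices run over all $m$ coordinates. Let $r(t)>0$ be smooth, with
\[
r,\,|r'|,\,|r''|\leq1,\qquad\sqrt\ell\,r\leq\min\{r_0,\ell-t\},
\]
and put $u_0=t-|y|^2/r(t)^2$.

At a point where $u_0>0$ and $|\nabla u_0|<1$ we have $|y|\leq Cr^2$. There $\partial_tu_0=1+O(r)$, the first derivatives of $u_0$ are $O(1)$ and the second derivatives are $O(r^{-2})$. Moreover $\beta=O(r^2)$ and $a=O(r^4)$. Thus $|Qu_0-1|\leq C_1(t)r(t)$, with $C_1$ continuous and independent of the choice of $r$. We choose $r$ so that also $C_1r\leq1/2$. A sum of the elements of a partition of unity on $(0,\ell)$, with small positive coefficients, meets all these requirements.

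The set $\{u_0\geq\ell/4\}$ is closed in $M$, because its points lie within distance $\ell-t$ of $c(t)$ and $c$ is proper. Let $\theta$ be smooth and non-decreasing, with $\theta(s)=0$ for $s\leq\ell/4$ and $\theta(s)=s$ for $s\geq\ell/2$. Then $u=\theta(u_0)$, extended by zero, has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem B]
We know that iv) $\Rightarrow$ iii) $\Rightarrow$ ii) $\Rightarrow$ i). Also, iv) implies completeness, since $\gamma$ is a Lipschitz exhaustion. Let $q\equiv1$ and suppose that iv) fails. We construct a bounded smooth function $u$, and numbers $\ep>0$ and $\tau<u^*$, such that
\begin{equation}\label{goal}
F[u]:=\max\Big\{\sup_{L\in\LL}Lu,\ |\nabla u|\Big\}\geq\ep\quad\text{on }\{u>\tau\}.
\end{equation}
This contradicts i).

\emph{Step 1: reduction to a linear equation.}
Theorem \ref{dual}, applied to $\F=\LL\cup\V$, gives a leaking operator
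\[
D=\sum_j\rho_jP_j=\dv(S\nabla\,\cdot)+Y .
\]
Take $Z$ as in Lemma \ref{generic}, so small that $D+Z$ is leaking. Choose a smooth, positive, integrable $\varrho\geq\sum_j\rho_j+|Z|$ and set
\[
Q=\frac{D+Z}{\varrho},\qquad b=\frac{Y+Z}{\varrho}.
\]
Then $Qu\leq F[u]$ for all $u\in\C^2(M)$, and $Q=b$ on $N=\{S=0\}$. By Lemma \ref{sol} there is a non-zero weak solution $0\leq w\leq1$ of $Qw=w$. By Theorem \ref{hypo} it is smooth on $M\setminus N$.

Let $\overline w(x)$ and $\underline w(x)$ be the limits of the essential supremum and infimum of $w$ on balls shrinking to $x$. The oscillation $\omega=\overline w-\underline w$ is upper semicontinuous, takes values in $[0,1]$ and vanishes outside $N$.

We shall use the following localization. Given an open set $U\Subset M$, take cut-off functions $\chi,\theta\in\C_c^\infty(M)$ with values in $[0,1]$, such that $\chi=1$ on $U$ and $\theta=1$ near the support of $\chi$. Put $E=\chi Q$ and $z=\theta w$. Then $(\lambda-E)z=(\lambda-\chi)z$ weakly. By (R2), for large $\lambda$ and continuous, compactly supported $\phi$,
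\begin{equation}\label{comp}
\begin{aligned}
\theta\overline w\leq\phi\ &\Longrightarrow\ \theta\overline w\leq R_\lambda\big((\lambda-\chi)\phi\big),\\
\theta\underline w\geq\phi\ &\Longrightarrow\ \theta\underline w\geq R_\lambda\big((\lambda-\chi)\phi\big).
\end{aligned}
\end{equation}
The conclusions hold everywhere, because their right-hand sides are continuous.

\emph{Step 2: the case $\omega\equiv0$.}
Here $w$ is continuous, and \eqref{comp} with $\phi=z$ gives $z=R_\lambda((\lambda-\chi)z)$. So $z$ is in the domain of $\overline E$ and $\overline Ez=\chi z$. By the definition of the closure, there are smooth functions $v$ for which both $v$ and $Qv$ are arbitrarily close to $w$, uniformly on $U$. Let $\ep=w^*/10>0$. Apply Lemma \ref{glue} to the negatives of such functions, with $\F=\{Q\}$, $h=-w$ and $f=-w+\ep$. Changing sign again, we obtain a smooth $u$ with
\[
|u-w|\leq\ep,\qquad Qu\geq w-2\ep\geq u-3\ep .
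\]
Since $u^*\geq9\ep$, \eqref{goal} holds with $\tau=4\ep$.

\emph{Step 3: an inequality for $\omega$.}
We claim that, if $\psi$ is smooth and $\omega-\psi$ has a local maximum at $x_0$, then
\begin{equation}\label{visc}
b\psi(x_0)\geq\omega(x_0).
\end{equation}
We may assume that $\psi(x_0)=\omega(x_0)$. If this value is zero, $x_0$ is a local minimum of $\psi$ and \eqref{visc} is clear. Otherwise $x_0\in N$. Take $U\ni x_0$ and modify $\psi$ away from $x_0$ so that $\psi\in\C_c^\infty(M)$ and $\psi\geq\theta\omega$ on $M$.

The upper semicontinuous function $\theta\overline w$ lies below the lower semicontinuous function $\theta\underline w+\psi$. By Hahn's insertion theorem there is a continuous $\phi$ between them, and it necessarily has compact support. Apply the first line of \eqref{comp} to $\phi$ and the second to $\phi-\psi$. Subtracting, we get
\[
\theta\omega\leq R_\lambda\big((\lambda-\chi)\psi\big)=\psi+R_\lambda(E\psi-\chi\psi).
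\]
Hence $\lambda R_\lambda(E\psi-\chi\psi)(x_0)\geq0$. Letting $\lambda\to+\infty$ we find $Q\psi(x_0)\geq\psi(x_0)$, which is \eqref{visc}.

It follows that along every integral curve $c$ of $b$
\begin{equation}\label{grow}
\omega(c(s))\geq e^s\,\omega(c(0))\quad\text{for }s\geq0 .
\end{equation}
We recall the standard argument. It is enough to treat the case where $c([0,s])$ lies in the interior of a closed coordinate ball $B$. Let $\beta$ be twice the Lipschitz constant of $b$ on $B$, let $\kappa>0$, and let $(t_n,y_n)$ maximize
\[
\Psi_n(t,y)=e^{-t}\omega(y)-ne^{-\beta t}|y-c(t)|^2+\kappa t
\]
on $[0,s]\times B$. Then $d=y_n-c(t_n)\to0$, so $y_n$ is an interior point for large $n$. By \eqref{visc}, $2ne^{-\beta t_n}d\cdot b(y_n)\geq e^{-t_n}\omega(y_n)$. Therefore
\[
\partial_t\Psi_n(t_n,y_n)\geq ne^{-\beta t_n}\Big(\beta|d|^2-2d\cdot\big(b(y_n)-b(c(t_n))\big)\Big)+\kappa>0 .
\]
This forces $t_n=s$, and so $\omega(c(0))\leq e^{-s}\omega(y_n)+\kappa s$. Letting $n\to\infty$ and then $\kappa\to0$ gives \eqref{grow}.

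\emph{Step 4: the case $\omega\not\equiv0$.}
Let $c:[0,\ell)\to M$ be the maximal forward integral curve of $b$ from a point where $\omega>0$. By \eqref{grow} it stays in $\{\omega>0\}\subset N$, and $\ell<+\infty$ because $\omega\leq1$. A maximal integral curve with finite lifetime is a proper injective immersion. So Lemma \ref{ray} applies and gives \eqref{goal}, with $\ep=1/2$ and $\tau=\ell/2$.
\end{proof}

The weak principle for $\Delta$ does not imply the Omori-Yau principle, even on complete manifolds \cite{Bo}. The exact relation is the following, where $\Delta_Xu=\Delta u-\g{X}{\nabla u}$.

\begin{cor}
The Omori-Yau principle holds for $\Delta$ if and only if, for every smooth vector field $X$, the $(1+|X|)^{-1}$-weak maximum principle holds for $\Delta_X$.
\end{cor}

\begin{proof}
If the Omori-Yau principle holds, the exhaustion of Theorem B satisfies $\Delta_X\gamma\leq1+|X|$, and Theorem A applies. If it fails, Theorem \ref{dual} for $\{\Delta\}\cup\V$ gives a leaking operator $D=\rho\Delta+Y$ with $\rho$ and $|Y|$ integrable. Adding $\beta\Delta$, where $\beta>0$ is smooth and $\int(\beta+|\Delta\beta|)$ is small, we may assume that $\rho>0$. Take $\varrho\geq\rho+|Y|$ in Lemma \ref{sol}. The solution $w$ is smooth, and for $X=-Y/\rho$ it satisfies $(1+|X|)^{-1}\Delta_Xw\geq w$. So it violates the weak principle.
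\end{proof}

\section{Proof of Theorem C and an application to immersions}

Let $\mathcal H$ be the regular family of the operators $u\mapsto\Hess u(V,V)$, $V\in\V$. A smooth $\gamma$ satisfies $P\gamma\leq1$ for all $P\in\mathcal H$ exactly when $\Hess\gamma\leq\met$. The point of Theorem C is that no first order operators need to be added to $\mathcal H$.

\begin{lem}\label{HL}
The family $\mathcal H$ satisfies {\rm(L)}.
\end{lem}

\begin{proof}
The property is local, so we may assume that $\chi_i=1$ on $W$ for some $i$. Identify the unit tangent bundle over $W$ with $W\times\mathbb S^{m-1}$ by $(x,a)\mapsto V_a(x)=\sum_ka_ke^i_k(x)$. Let $\mathcal X$ generate the geodesic flow $\varphi_s$, which preserves the Liouville measure. Regarding $\gamma$ as a function on the bundle, we have
\[
\mathcal X\gamma=V_a\gamma,\qquad\mathcal X^2\gamma=\Hess\gamma(V_a,V_a).
\]
These identities hold for smooth $\gamma$, and hence weakly for bounded $\gamma$. So, for $\gamma$ as in (L), $\mathcal X^2\gamma\leq1$ weakly.

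Choose $s_0>0$ such that unit speed geodesics from $\overline U$ exist and stay in $W$ for $|s|\leq s_0$. Let $\Phi$ be a smooth probability density with compact support in $U\times\mathbb S^{m-1}$. The smooth function $f(s)=\int\gamma\,(\Phi\circ\varphi_{-s})$ satisfies $0\leq f\leq\lambda$ and $f''\leq1$ on $[-s_0,s_0]$. By Taylor's formula, $|f'(0)|\leq\lambda/s_0+s_0/2$. Take $\Phi(x,a)=\rho(x)\phi(a)$ and let $\phi$ concentrate at the $k$-th coordinate vector. This bounds the distribution $e^i_k\gamma$ on $U$ by the same constant.
\end{proof}

\begin{proof}[Proof of Theorem C]
We know that v) $\Rightarrow$ iii) $\Rightarrow$ ii) $\Rightarrow$ i). The implication v) $\Rightarrow$ iv) is due to \'Emery \cite[Proposition 5.37]{Em}. We suppose that v) fails and show that i) and iv) both fail.

First, there is no smooth exhaustion with $\Hess\gamma\leq\met$. Suppose that $\gamma$ is one, normalized so that $\gamma\geq0$. Along a unit speed geodesic $c$ we have
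\[
0\leq\gamma(c(s))\leq\gamma(c(0))+s\g{\nabla\gamma}{c'(0)}+s^2/2 .
\]
So geodesics stay in compact sets for bounded times, and $M$ is complete. The inequality then holds for all $s\in\R$, which gives $|\nabla\gamma|^2\leq2\gamma$. But then $\sqrt{1+\gamma}$ satisfies v).

By Lemma \ref{HL} and Theorem \ref{dual}, there is a leaking operator of the form $Du=\tr(S\circ\Hess u)$, with $S\geq0$ smooth and $\tr S$ integrable. Adding $\beta\Delta$, where $\beta>0$ is smooth and $\int(\beta+|\Delta\beta|)$ is small, we may assume that $S>0$. Let $Q=D/\tr S$. Lemma \ref{sol} with $\varrho=\tr S$, together with elliptic regularity, gives a smooth $w\not\equiv0$ with $0\leq w\leq1$ and $Qw=w$. The largest eigenvalue of $\Hess w$ is at least $Qw=w$. So $w$ violates i).

Now let $\Xi_t$, $0\leq t<\zeta$, be the minimal diffusion with generator $Q$, started at a point $x$ with $w(x)>0$. Since $Q$ is a trace of the Hessian, $\Xi$ is a martingale in $M$ on $[0,\zeta)$, and its quadratic variation is $2t$. If $\zeta=+\infty$ almost surely, then $e^{-t}w(\Xi_t)$ is a bounded martingale and $w(x)\leq e^{-t}$ for all $t$, which is absurd. Thus $\zeta\leq t_0$ with positive probability, for some finite $t_0$.

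Let $h$ be a continuous exhaustion, and let $s\mapsto\sigma_s$ be the inverse of the adapted homeomorphism
\[
[0,\zeta)\to[0,+\infty),\qquad t\mapsto t+\max_{t'\leq t}h(\Xi_{t'})-h(x).
\]
Then $s\mapsto\Xi_{\min\{\sigma_s,t_0\}}$ is a martingale on $[0,+\infty)$ with total quadratic variation at most $2t_0$. It diverges on the event $\{\zeta\leq t_0\}$. So iv) fails.
\end{proof}

Theorems B and C allow one to transfer the classical principles from one manifold to another with no curvature assumption. Results of this kind for the viscosity principles are in \cite{MP1}.

\begin{cor}
\begin{itemize}
\item[i)] If the Omori-Yau principle for the Laplacian holds on $M_1$ and on $M_2$, then it holds on $M_1\times M_2$. The same is true for the Hessian.
\item[ii)] Let $\varphi:M\to\overline M$ be a proper isometric immersion with bounded mean curvature vector $H$. If the weak principle for the Hessian holds on $\overline M$, then the Omori-Yau principle for the Laplacian holds on $M$.
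\end{itemize}
\end{cor}

\begin{proof}
For i), take half the sum of the exhaustions on the two factors. For ii), let $\gamma$ be the function on $\overline M$ given by Theorem C. Then $\gamma\circ\varphi$ is an exhaustion with $|\nabla(\gamma\circ\varphi)|\leq1$ and $\Delta(\gamma\circ\varphi)\leq m+m|H|$.
\end{proof}

\end{document}
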